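\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Wz}{W^{1,\Phi}_0}
\newcommand{\Wl}{W^{1,\Phi}_{\rm loc}}
\newcommand{\Ha}{\ensuremath{{\rm H(a)}}}
\newcommand{\Hf}[1]{\ensuremath{{\rm H(f)_{#1}}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Singular $\Phi$-Laplacian problems]{Global multiplicity for $\Phi$-Laplacian problems \\ with arbitrarily strong singularities}
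\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parametric Dirichlet problem for the $\Phi$-Laplacian is studied. The reaction may be non-monotone and may blow up at zero at any rate. In the super-linear sub-critical case, two solutions are found for almost every parameter in an interval $(0,\lambda^*)$ without the Ambrosetti-Rabinowitz condition, and for every such parameter under a weak form of it. A one-sided continuity assumption makes $\lambda^*$ the exact threshold of solvability. For the $p$-Laplacian, global multiplicity is also proved at critical growth, for all $1<p<N$. The proofs combine a lattice decomposition of the energy, the monotonicity trick, and a priori estimates.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subseteq\R^N$, $N\ge2$, be a bounded domain of class $C^2$. We study how the number of solutions to
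\begin{equation}\label{P}\tag{${\rm P}_{\lambda,f}$}
\left\{
\begin{alignedat}{2}
-\Delta_\Phi u&=\lambda f(x,u)\quad&&\mbox{in }\Omega,\\
u&>0&&\mbox{in }\Omega,\\
u&=0&&\mbox{on }\partial\Omega
\end{alignedat}
\right.
\end{equation}
depends on $\lambda>0$. The reaction $f:\Omega\times(0,+\infty)\to[0,+\infty)$ is of Carath\'eodory type, and $\Delta_\Phi u:={\rm div}\,A(\nabla u)$, where $A(\xi):=a(|\xi|)\xi$ and $a\in C^1(0,+\infty)$ is positive. We write
\[
\phi(t):=ta(t),\qquad \Phi(t):=\int_0^t\phi(s)\ds,\qquad F(x,t):=\int_1^tf(x,s)\ds.
\]
Strong singularities produce solutions of infinite energy \cite{LM}, so we adopt the following notion.

\begin{defi}\label{soldef}
A solution to \eqref{P} is a function $u\in C^1(\Omega)\cap C(\overline\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, such that
\begin{equation}\label{weak}
\int_\Omega A(\nabla u)\cdot\nabla\psi\dx=\lambda\int_\Omega f(x,u)\psi\dx\quad\forall\psi\in C_c^\infty(\Omega).
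\end{equation}
\end{defi}

Our hypotheses are listed below. They involve the optimal Sobolev conjugate $\Phi_N$ of $\Phi$, recalled in \eqref{phiN}. Only \Ha\ and \Hf1\ are assumed throughout the paper.
\begin{itemize}
\item[\underline{\Ha}:] $\displaystyle -1<\inf_{t>0}\frac{ta'(t)}{a(t)}\le\sup_{t>0}\frac{ta'(t)}{a(t)}<+\infty$.
\item[\underline{\Hf1}:] $f$ is bounded on $\Omega\times K$ for each compact $K\subseteq(0,+\infty)$, and $f\ge\delta$ on $\Omega\times(0,\delta]$ for some $\delta>0$.
\item[\underline{\Hf2}:] For each $\eta>0$ there is $T>0$ such that $tf(x,t)\le\Phi_N(\eta t)$ on $\Omega\times[T,+\infty)$.
\item[\underline{\Hf3}:] $F(x,t)/\Phi(t)\to+\infty$ as $t\to+\infty$, for all $x$ in a set of positive measure.
\item[\underline{\Hf4}:] There are $m>1$, $C>0$, and a bounded continuous $\omega:[1,+\infty)\to(0,+\infty)$, with $t\omega(t)\to+\infty$ as $t\to+\infty$, such that
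\[
t\phi(t)\le m\Phi(t)+C,\qquad (m+\omega(t))F(x,t)\le tf(x,t)+C\qquad\mbox{on }\Omega\times[1,+\infty).
\]
Moreover, for each $\eta>0$ there is $T>1$ such that
\[
F(x,t)\le\Phi_N\big(\eta\,\omega(t)^{1/N}t\big)\qquad\mbox{on }\Omega\times[T,+\infty).
\]
\item[\underline{\Hf5}:] For all $T>0$ and $\theta>1$ there is $\eta>0$ such that $f(x,t)\le\theta f(x,s)$ whenever $x\in\Omega$, $0<s\le T$, and $s\le t\le s+\eta$.
\end{itemize}

\begin{rmk}\label{comments}
Some comments on these conditions are in order.
\begin{itemize}
\item No upper bound and no monotonicity near $s=0$ are required in \Hf1--\Hf4.
\item \Hf2\ expresses sub-criticality. It is weaker than the analogous condition with the conjugate $\Phi_*$ used in \cite{CGL}, since $\Phi_*(t)\le\Phi_N(Ct)$ for large $t$ by the optimality of $\Phi_N$ \cite{Ci0,Ci1}.
\item For constant $\omega$, the last part of \Hf4\ follows from \Hf2, and \Hf4\ becomes the Ambrosetti-Rabinowitz condition. Letting $\omega\to0$ is an Orlicz version of an assumption used by Ding and Szulkin \cite{DS}.
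\item \Hf5\ holds if $f=f_1+f_2$, where $f_1(x,\cdot)$ is non-increasing and, on each set $\Omega\times(0,T]$, $f_2$ is uniformly continuous and $\inf f>0$.
\end{itemize}
\end{rmk}

Set $\Lambda:=\sup\{\lambda>0:\mbox{\eqref{P} has a solution}\}$. We single out a number $\lambda^*\in(0,\Lambda]$, see Definition \ref{barrier}, and prove the following.
\begin{itemize}
\item[(A)] Problem \eqref{P} is solvable for all $\lambda<\Lambda$, and $\lambda^*=\Lambda$ under \Hf5\ (Theorem \ref{first}).
\item[(B)] Under \Hf2--\Hf3\ there are two ordered solutions for almost every $\lambda\in(0,\lambda^*)$. If \Hf4\ is added, this holds for every $\lambda\in(0,\lambda^*)$, and there is a solution for $\lambda=\Lambda$ whenever $\Lambda<+\infty$ (Theorem \ref{second}).
\item[(C)] The latter conclusions hold for reactions behaving like $s^{p^*-1}$ at infinity, if the operator is $\Delta_p$ with any $1<p<N$, or $\Delta_p+\kappa\Delta_q$ with $\kappa>0$ and $1<q<p-1+p/N$ (Theorem \ref{critical}).
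\end{itemize}
In particular, under all the hypotheses there are at least two solutions for $\lambda<\Lambda$, at least one for $\lambda=\Lambda$, and none for $\lambda>\Lambda$. We do not know whether \Hf4\ or \Hf5\ can be dropped from this statement.

Our starting point is the theorem of Candito, Guarnotta, and Livrea \cite[Theorem 4.8]{CGL}. It gives two solutions for small $\lambda$, assuming a singularity of order $s^{-\gamma}$ with $\gamma<1$, the Ambrosetti-Rabinowitz condition, and gaps between the indices of $\Phi$, of the reaction, and of $\Phi_*$. That theorem is contained in (B); see Remark \ref{contains}. Multiplicity for strongly singular $\Phi$-Laplacian equations was also studied in \cite{SSC}, under a compatibility condition that keeps the energy finite.

More is known about the model equation $-\Delta_pu=\lambda u^{-\gamma}+u^{r-1}$, $p<r\le p^*$, in the spirit of Ambrosetti, Brezis, and Cerami \cite{ABC}. For $p=2$, global multiplicity is due to Haitao \cite{Ha} when $\gamma<1$, and to Hirano, Saccon, and Shioji \cite{HSS} for all $\gamma>0$. For general $p$ and $\gamma<1$ it was proved by Giacomoni, Schindler, and Tak\'a\v c \cite{GST}, who need $p\in(\frac{2N}{N+2},2]\cup(\frac{3N}{N+3},3)$ when $r=p^*$. For general $p$ and $\gamma$, Bal and Garain \cite{BG} found two solutions when $\lambda$ is small, $\Omega$ is strictly convex, and $r<\frac{p(N-1)}{N-p}$. Our results cover all $p>1$, all $\gamma>0$, the whole range of $r$, and every $\lambda$ below the extremal value (Example \ref{ex1}).

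Sub-critical bifurcation theorems for non-homogeneous operators with power growth and $\gamma<1$ can be found in \cite{PRR,PW}; their assumptions on the perturbation are not comparable with ours. The critical $(p,q)$-Laplacian with $\gamma<1$ is treated in \cite{KRS}, where the bound $q<p-1+p/N$ already appears, together with $\frac{2N}{N+2}<p<3$. The restrictions $\gamma<1$ and, at critical growth, $\frac{3N}{N+3}<p<3$ are also present in the recent work \cite{DP} on mixed local-nonlocal operators. To our knowledge, (B) and (C) are new even for the $p$-Laplacian.

We look for the second solution as a perturbation of the first one, supported in a compact subset of $\Omega$. Differences of energies are then finite, whatever the singularity. Translating by a known solution is an idea used in \cite{CD,HSS}. Local minimality comes from a direct estimate, which extends to degenerate operators a semi-linear argument of \cite{Al,Ha}; neither a strong comparison principle nor a Sobolev versus H\"older theorem is needed. The lattice structure of the energy makes the Mountain Pass level monotone in $\lambda$, so the monotonicity trick of Struwe and Jeanjean \cite{St,Je} applies. Finally, the supports invade $\Omega$, and a super-solution keeps the two solutions apart in the limit. In the critical case we follow Brezis-Nirenberg \cite{BN} and Tarantello \cite{Tar}, but we cut the bubble at a radius that shrinks as it concentrates. This removes the restrictions on $p$.

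Section 2 collects the tools and Section 3 the a priori estimates. Statements (A) and (B) are proved in Section 4, and (C) in Section 5. The appendix contains examples.

\section{Preliminaries}

We write $d(x):={\rm dist}(x,\partial\Omega)$ and $d_\Omega:={\rm diam}\,\Omega$. The symbols $\wedge,\vee$ stand for minimum and maximum, and $t_\pm:=(\pm t)\vee0$. Inequalities involving $x$ are meant almost everywhere, and $C$ is a positive constant that may change from line to line.

By \Ha, $\Phi$ is strictly convex, $A$ is strictly monotone, and
\begin{equation}\label{indices}
1<i_\Phi:=\inf_{t>0}\frac{t\phi(t)}{\Phi(t)}\le\sup_{t>0}\frac{t\phi(t)}{\Phi(t)}=:s_\Phi<+\infty,\qquad\Phi(Lt)\le L^{s_\Phi}\Phi(t)\quad\forall L\ge1.
\end{equation}
For an open set $D\subseteq\Omega$, the space $\Wz(D)$ is reflexive and compactly embedded in $L^1(D)$. Its elements are extended by zero outside $D$. The lattice operations are continuous in $W^{1,\Phi}(D)$. If $y\in W^{1,\Phi}(D)$ and $0\le y\le z\in\Wz(D)$, then $y\in\Wz(D)$. The functional $u\mapsto\int_\Omega\Phi(|\nabla u|)\dx$ is weakly lower semi-continuous and $C^1$ on $\Wz(\Omega)$, and its derivative is of type ${\rm(S_+)}$; see \cite[Lemma 2.6]{CGL}. We also use Lieberman's interior estimate \cite[Theorem 1.7]{L}:
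\begin{itemize}
\item[(R)] If $v\in W^{1,\Phi}(D)$ solves $-\Delta_\Phi v=b$ in $D$ and $|v|+|b|\le M$, then for each $D'\Subset D$ the norm of $v$ in $C^{1,\tau}(\overline{D'})$ is at most $C$. Here $\tau\in(0,1)$ and $C$ depend only on $N,\Phi,M,D',D$.
\end{itemize}

Let $\tilde\Phi(t):=\Phi(1)t$ for $t\le1$ and $\tilde\Phi(t):=\Phi(t)$ for $t\ge1$. The optimal Sobolev conjugate is
\begin{equation}\label{phiN}
\Phi_N:=\tilde\Phi\circ G^{-1},\qquad G(t):=\bigg(\int_0^t\Big(\frac{s}{\tilde\Phi(s)}\Big)^{\frac1{N-1}}\ds\bigg)^{\frac{N-1}N},
\end{equation}
with $\Phi_N:=+\infty$ on $[\sup G,+\infty)$ if $G$ is bounded. It is convex, super-linear at infinity, and vanishes only at $0$. Cianchi's inequality (\cite{Ci1}; see also \cite[Theorem 1]{Ci2}) provides $C_N>0$ such that
\[
\int_\Omega\Phi_N\bigg(\frac{|z|}{C_N\big(\int_\Omega\tilde\Phi(|\nabla z|)\dx\big)^{1/N}}\bigg)\dx\le\int_\Omega\tilde\Phi(|\nabla z|)\dx\qquad\forall z\in\Wz(\Omega)\setminus\{0\}.
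\]
The right-hand side does not exceed
\[
\E(z):=\int_\Omega\Phi(|\nabla z|)\dx+\Phi(1)|\{z\ne0\}|.
\]
Hence, by convexity,
\begin{equation}\label{sob}
\int_\Omega\Phi_N(L|z|)\dx\le C_NLE^{1+\frac1N}\qquad\mbox{whenever }\ \E(z)\le E\ \mbox{ and }\ C_NLE^{\frac1N}\le1.
\end{equation}

For $k>0$ put $\Upsilon_k(t):=t\sup\{f(x,s):x\in\Omega,\ k\le s\le k\vee t\}$. This function is non-decreasing, and $tf(x,s)\le\Upsilon_k(s\vee t)$ for all $s\ge k$, $t\ge0$.

\begin{lemma}\label{equi}
Suppose \Hf2\ and fix $k,M,t_0>0$. Then:
\begin{itemize}
\item[(i)] there is $L>0$ such that $M\Upsilon_k(Mt)+M\le\Phi_N(Lt)$ for all $t\ge t_0$;
\item[(ii)] the functions $\Upsilon_k(M(1+|z|))$, with $z$ in a bounded subset of $\Wz(\Omega)$, are equi-integrable.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Phi_N(t)/t$ is non-decreasing, \Hf1--\Hf2\ give, for every $\eta>0$,
\[
\Upsilon_k(t)\le C_\eta t+\Phi_N(\eta t)\quad\forall t\ge0.
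\]
Then (i) follows from $\Phi_N(Lt)\ge L\Phi_N(t)\ge Lt\Phi_N(t_0)/t_0$, valid for $L\ge1$ and $t\ge t_0$. Moreover,
\[
\Upsilon_k(M(1+|z|))\le\Upsilon_k(2M)+2MC_\eta|z|+\Phi_N(2M\eta|z|).
\]
The functions $|z|$ are equi-integrable. By \eqref{sob}, the last term has integral at most $C\eta$ for small $\eta$. This proves (ii).
\end{proof}

\begin{lemma}\label{remainder}
Set $\Rem(\xi,\zeta):=\Phi(|\xi+\zeta|)-\Phi(|\xi|)-A(\xi)\cdot\zeta$. For all $M,\eta>0$ there is $C>0$ such that
\[
\Phi(|\zeta|)+|\zeta|\le C\,\Rem(\xi,\zeta)\qquad\mbox{whenever }|\xi|\le M,\ |\zeta|\ge\eta.
\]
\end{lemma}

\begin{proof}
By strict convexity, the continuous function $\Rem$ is positive for $\zeta\ne0$. This settles the case of bounded $\zeta$. For $|\zeta|\ge2M$ one has $\Rem(\xi,\zeta)\ge2^{-s_\Phi}\Phi(|\zeta|)-\Phi(M)-\phi(M)|\zeta|$, and $\Phi$ is super-linear.
\end{proof}

Let $D\subseteq\Omega$ be open. A positive $v\in\Wl(\Omega)$ is called a \emph{$\lambda$-solution in $D$} if $f(\cdot,v)\in L^1_{\rm loc}(D)$ and $v$ satisfies \eqref{weak} for all $\psi\in C_c^\infty(D)$. Sub- and super-solutions are defined by the corresponding inequalities.

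\begin{rmk}\label{tests}
Suppose $v\in\Wl(\Omega)$ and $-\Delta_\Phi v=b$ in $D$, with $0\le b\in L^1_{\rm loc}(D)$. By mollification and truncation, any non-negative $z\in W^{1,\Phi}(D)$ with compact support is an admissible test function. So is any non-negative $z\in\Wz(D)$, provided that either $D\Subset\Omega$, or $(v-k)_+\in\Wz(D)$ and $z=0$ on $\{v\le k\}$. Indeed, take $\psi_j\in C_c^\infty(D)$ converging to $z$ and test with $z\wedge(\psi_j)_+$. Fatou's lemma gives $bz\in L^1(D)$, and dominated convergence concludes. Comparison arguments below consist in testing with the positive part of a difference and using the strict monotonicity of $A$.
\end{rmk}

\begin{lemma}\label{boundary}
For each $c>0$ there is $\ell(c)>0$, with $\ell(c)\to0$ as $c\to0$, having the following property. If $v,b,D$ are as in Remark \ref{tests}, $(v-k)_+\in\Wz(D)$, and $b\le c$ on $\{v>k\}$, then $v\le k+\ell(c)d$ in $\Omega$.
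\end{lemma}

\begin{proof}
There is $r_0>0$ such that each $x_0\in\partial\Omega$ is touched by an exterior ball $B_{r_0}(y)$. With $R:=r_0+d_\Omega$, the function
\[
h(x):=\int_{r_0}^{|x-y|}\phi^{-1}\Big(\frac cN\big(R^Ns^{1-N}-s\big)\Big)\ds
\]
belongs to $C^1(\overline\Omega)$ and solves $-\Delta_\Phi h=c$. Also, $0\le h(x)\le\ell(c)|x-x_0|$, where $\ell(c):=\phi^{-1}(cR^Nr_0^{1-N}/N)$. Testing with $(v-k-h)_+$ yields $v\le k+h$. Now let $x_0$ run through a countable dense subset of $\partial\Omega$.
\end{proof}

\begin{lemma}\label{subsol}
Given $\lambda_1,\eta>0$, there is $\underline u\in C^1(\Omega)\cap C(\overline\Omega)$, zero on $\partial\Omega$, with $0<\underline u\le\eta$ in $\Omega$, such that for all $\lambda\ge\lambda_1$ the function $\underline u$ is a sub-solution and lies below every $\lambda$-solution in $\Omega$.
\end{lemma}

\begin{proof}
Let $\underline u\in\Wz(\Omega)$ solve $-\Delta_\Phi\underline u=c$, where $0<c\le\lambda_1\delta$. Then $\underline u\ge0$. Comparison with $\int_{|x-y|}^r\phi^{-1}(cs/N)\ds$ on balls $B_r(y)\subseteq\Omega$ shows that $\underline u>0$. By Lemma \ref{boundary} and (R), $\underline u$ has the stated regularity, and $\underline u\le\delta\wedge\eta$ if $c$ is small. Thus $c\le\lambda f(x,\underline u)$. If $v$ is a $\lambda$-solution in $\Omega$, then $c\le\lambda f(x,v)$ on $\{v<\underline u\}$. Testing with the compactly supported functions $(\underline u-v-\sigma)_+$, $\sigma>0$, gives $\underline u\le v$.
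\end{proof}

\section{Regularity of solutions}

The first estimate is a De Giorgi iteration that needs no gap between indices; see \cite{BCM} for related results. It uses the growth condition
\begin{equation}\label{growth}
\lambda sf(x,s)+\Phi(1)\le\Phi_N(Ls)\qquad\mbox{on }\Omega\times[1,+\infty),
\end{equation}
which allows critical reactions. By Lemma \ref{equi}, \Hf2\ implies \eqref{growth}, with the same $L$ for all $\lambda$ in a bounded set.

\begin{lemma}\label{degiorgi}
Let $v$ be a $\lambda$-solution in $D$, with $(v-k)_+\in\Wz(D)$ for some $k\ge1$.
\begin{itemize}
\item[(i)] Suppose \eqref{growth} and set $\eta_0:=(2^{N+2}C_NL)^{-N}$. If $l\ge k$ and $\E((v-l)_+)\le\eta_0$, then $v\le2l$. In particular, $v$ is bounded.
\item[(ii)] Under \Hf2, $\|v\|_\infty$ is controlled by upper bounds on $\lambda$, $k$, and $\E((v-k)_+)$.
\end{itemize}
\end{lemma}

\begin{proof}
Testing with $(v-l)_+$ gives
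\begin{equation}\label{cacc}
\E((v-l)_+)\le\int_{\{v>l\}}\big[\lambda vf(x,v)+\Phi(1)\big]\dx\qquad\forall l\ge k.
\end{equation}
(i) Put $l_j:=(2-2^{-j})l$ and $E_j:=\E((v-l_j)_+)$. We claim that $E_j\le2^{-Nj}\eta_0$ for all $j\ge0$. If this holds for some $j$, then $2^{j+2}C_NLE_j^{1/N}\le2^{-N}$. On $\{v>l_{j+1}\}$ one has $v\le2^{j+2}(v-l_j)$. So \eqref{cacc}, \eqref{growth}, and \eqref{sob} yield
\[
E_{j+1}\le\int_\Omega\Phi_N\big(2^{j+2}L(v-l_j)_+\big)\dx\le2^{j+2}C_NLE_j^{1+\frac1N}\le2^{-N}E_j.
\]
The claim follows, whence $|\{v>2l\}|=0$. Since $\E((v-l)_+)\to0$ as $l\to+\infty$, the function $v$ is bounded.

(ii) On $\{v>k\}$ we have $vf(x,v)\le\Upsilon_1(k(1+(v-k)_+))$. By Lemma \ref{equi}(ii) and Chebyshev's inequality, the right-hand side of \eqref{cacc} tends to $0$ as $l\to+\infty$, uniformly under the given bounds. Now apply (i).
\end{proof}

The energy of $v$ above the level $k$ is
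\[
E_{\lambda,k}(v):=\int_{\{v>k\}}\Big[\Phi(|\nabla v|)-\lambda\int_k^vf(x,s)\ds\Big]\dx.
\]

\begin{lemma}\label{apriori}
Suppose \Hf2\ and \Hf4, and fix $k\ge1$. If $v$ is as in Lemma \ref{degiorgi}, then $\|v\|_\infty$ is controlled by upper bounds on $\lambda$ and $E_{\lambda,k}(v)$.
\end{lemma}

\begin{proof}
Set $y:=(v-k)_+$ and $E:=\int_\Omega\Phi(|\nabla y|)\dx+\Phi(1)|\Omega|$. The energy bound gives
\begin{equation}\label{EF}
E\le C+\lambda\int_{\{v>k\}}F(x,v)\dx.
\end{equation}
Testing with $y$, and using \Hf4\ and \eqref{EF}, we get
\[
\lambda\int_\Omega f(x,v)y\dx=\int_\Omega\phi(|\nabla y|)|\nabla y|\dx\le C+m\lambda\int_{\{v>k\}}F(x,v)\dx.
\]
Since $t\omega(t)\to+\infty$ and $\omega$ is bounded, there is $T_0\ge2k$ such that, for $t\ge T_0$,
\[
(t-k)f(x,t)-mF(x,t)\ge\Big[\omega(t)-\frac kt(m+\omega(t))\Big]F(x,t)-C\ge\frac{\omega(t)}2F(x,t)-C.
\]
Therefore $\lambda\int_{\{v>T_0\}}\omega(v)F(x,v)\dx\le C_1$ for a controlled constant $C_1>0$.

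Let $\eta>0$, and let $T\ge T_0$ correspond to $\eta$ in \Hf4. We split the integral in \eqref{EF} into three parts. The set $\{k<v\le T\}$ contributes at most $C_\eta$. The set $\{v>T,\ \omega(v)\ge4C_1/E\}$ contributes at most $E/4$. On the remaining set,
\[
F(x,v)\le\Phi_N\big(2\eta(4C_1/E)^{1/N}y\big).
\]
By \eqref{sob}, this set contributes at most $2\lambda\eta C_N(4C_1)^{1/N}E\le E/4$, provided $\eta$ is small independently of $v$. Hence $E\le C$, and Lemma \ref{degiorgi}(ii) applies.
\end{proof}

\begin{lemma}\label{compact}
Let $\lambda_j\to\lambda>0$, and let $D_j\subseteq\Omega$ be open sets that eventually contain each compact subset of $\Omega$. Let $v_j$ be a $\lambda_j$-solution in $D_j$, with $\underline u\le v_j\le M$ for some fixed $M$ and $\underline u$ as in Lemma \ref{subsol}. Suppose that
\begin{equation}\label{bc}
\mbox{for each }k>0,\quad(v_j-k)_+\in\Wz(D_j)\ \mbox{ for all large }j.
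\end{equation}
Then a subsequence of $\{v_j\}$ converges in $L^\infty(\Omega)$ to a solution of \eqref{P}.
\end{lemma}

\begin{proof}
By \Hf1, the right-hand sides are locally uniformly bounded. So (R) yields a subsequence converging in $C^1_{\rm loc}(\Omega)$ to some $v\ge\underline u$ satisfying \eqref{weak}. For each $k>0$, Lemma \ref{boundary} gives $v_j\le k+C_kd$ for large $j$. Hence $v$ vanishes continuously on $\partial\Omega$ and the convergence is uniform in $\Omega$.
\end{proof}

We now compare Definition \ref{soldef} with that of \cite{CGL}. A \emph{finite-energy solution} is a positive $u\in\Wz(\Omega)$ such that $f(\cdot,u)\psi\in L^1(\Omega)$ and \eqref{weak} holds for all $\psi\in\Wz(\Omega)$.

\begin{thm}\label{notions}
Under \eqref{growth}, every finite-energy solution is a solution. Conversely, if $sf(x,s)$ is bounded on $\Omega\times(0,1)$, every solution is a finite-energy solution.
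\end{thm}

\begin{proof}
A finite-energy solution is bounded by Lemma \ref{degiorgi} and lies above $\underline u$ by Lemma \ref{subsol}. So Lemma \ref{compact} applies to the constant sequence. Conversely, let $u$ be a solution. Testing with $(u-k)_+$ shows that these functions stay bounded in $\Wz(\Omega)$ as $k\to0^+$. Thus $u\in\Wz(\Omega)$, and Remark \ref{tests} with $k=0$ concludes the proof.
\end{proof}

\section{Existence and multiplicity results}

Fix open sets $\Omega_n\Subset\Omega_{n+1}\Subset\Omega$ whose union is $\Omega$, and put $X_n:=\Wz(\Omega_n)$. When \Hf3\ holds, we choose $\Omega_1$ so that it meets the set appearing there in positive measure.

Let $v,z\in\Wl(\Omega)$ be locally bounded away from zero and equal outside a compact set. Their relative energy is
\[
J_\lambda(v,z):=\int_\Omega\Big[\Phi(|\nabla v|)-\Phi(|\nabla z|)-\lambda\int_z^vf(x,s)\ds\Big]\dx.
\]
It is finite if $v,z$ are bounded or if \Hf2\ holds. Comparing the integrands pointwise, one finds
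\begin{equation}\label{lattice}
J_\lambda(v,z)=J_\lambda(v,y)+J_\lambda(y,z),\qquad J_\lambda(v,v\wedge z)=J_\lambda(v\vee z,z),
\end{equation}
whenever the terms are defined. Note that $E_{\lambda,k}(v)=J_\lambda(v,v\wedge k)$ if $(v-k)_+$ has compact support.

\begin{lemma}\label{subsuper}
Let $\underline z,\overline z\in\Wl(\Omega)\cap L^\infty(\Omega)$ be a sub- and a super-solution in $\Omega$. Suppose that $\underline u\le\underline z\le\overline z$, with $\underline u$ as in Lemma \ref{subsol}, and that $\underline z(x)\to0$ as $d(x)\to0$. Then $J_\lambda(\cdot,\underline z)$ attains its minimum on $\{v\in\underline z+X_n:\underline z\le v\le\overline z\}$, and every minimizer is a $\lambda$-solution in $\Omega_n$. Moreover, \eqref{P} has a solution between $\underline z$ and $\overline z$.
\end{lemma}

\begin{proof}
Replace $f(x,s)$ by $f(x,(s\vee\underline z)\wedge\overline z)$, which is bounded on $\Omega_n\times\R$. The resulting functional is coercive and weakly lower semi-continuous on $\underline z+X_n$, so it has a minimizer $v$. Testing with $(\underline z-v)_+$ and $(v-\overline z)_+$ gives $\underline z\le v\le\overline z$. The two functionals agree on this order interval. Thus the constrained minimizers $v_n$ of $J_\lambda(\cdot,\underline z)$ are the free minimizers of the truncated functional, and they solve the equation in $\Omega_n$.

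Given $k>0$, take $\zeta\in C_c^\infty(\Omega)$ with $\zeta\ge(\underline z-k)_+$. Then $0\le(v_n-k)_+\le v_n-\underline z+\zeta\in X_n$ for large $n$. So \eqref{bc} holds, and Lemma \ref{compact} provides the solution.
\end{proof}

\begin{defi}\label{barrier}
A \emph{barrier} for $\lambda$ is a function $W\in C^1(\Omega)\cap C(\overline\Omega)$ such that $\min W>0$, $\rho:=-\Delta_\Phi W\in L^\infty_{\rm loc}(\Omega)$, and, for some $\epsilon>0$,
\begin{equation}\label{bar}
\rho(x)\ge\lambda f(x,W(x)+t)\qquad\forall(x,t)\in\Omega\times[0,\epsilon].
\end{equation}
We set $\lambda^*:=\sup\{\lambda>0:\mbox{there is a barrier for }\lambda\}$.
\end{defi}

Since $f\ge0$, a barrier for $\lambda$ is also a barrier for all smaller parameters.

\begin{thm}\label{first}
Suppose \Ha\ and \Hf1. Then $0<\lambda^*\le\Lambda$, and \eqref{P} has a solution for all $\lambda\in(0,\Lambda)$. If \Hf5\ holds, then $\lambda^*=\Lambda$. If $f(x,s)\ge c\,\phi(s)$ on $B\times(0,+\infty)$ for some $c>0$ and some ball $B\subseteq\Omega$, then $\Lambda<+\infty$.
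\end{thm}

\begin{proof}
Let $\Omega\subseteq B_R(0)$. The function $W(x):=1+\int_{|x|}^R\phi^{-1}(s/N)\ds$ solves $-\Delta_\Phi W=1$. By \Hf1, it is a barrier for small $\lambda$, so $\lambda^*>0$. Any barrier for $\lambda$, and any solution with a larger parameter, is a super-solution lying above a suitable $\underline u$. Hence Lemma \ref{subsuper} gives both $\lambda^*\le\Lambda$ and solvability for $\lambda<\Lambda$.

Suppose \Hf5, and let $\lambda<\mu<\Lambda$. Take a solution $\overline u$ with parameter $\mu$, and let $\eta$ correspond to $T=\max\overline u$ and $\theta=\mu/\lambda$. Then $\overline u+\eta/2$ is a barrier for $\lambda$, with $\epsilon=\eta/2$. Thus $\lambda^*=\Lambda$.

For the last claim, fix a non-zero $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$, and write $s:=s_\Phi$. If $u$ solves \eqref{P}, testing with $\zeta^su/\Phi(u)$ and using \eqref{indices} gives
\[
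\lambda c\int_B\zeta^s\dx+(i_\Phi-1)\int_B\frac{\phi(|\nabla u|)|\nabla u|}{\Phi(u)}\zeta^s\dx\le s\int_B\frac{\phi(|\nabla u|)\,u|\nabla\zeta|}{\Phi(u)}\zeta^{s-1}\dx.
\]
Where $su|\nabla\zeta|\le(i_\Phi-1)\zeta|\nabla u|$, the right-hand integrand is absorbed on the left. Elsewhere $\zeta|\nabla u|\le Cu$. There \eqref{indices} yields $\phi(|\nabla u|)\zeta^{s-1}\le C\phi(u)$, so the integrand is bounded independently of $u$. Hence $\lambda\le C$.
\end{proof}

To construct the second solution, we fix $0<\lambda_1<\lambda_2<\lambda^*$, a barrier $W$ for $\lambda_2$ with its $\rho$ and $\epsilon$, and $\underline u\le\min W$ as in Lemma \ref{subsol}. We put $k:=1+\epsilon+\max W$ and let $\lambda$ vary in $[\lambda_1,\lambda_2]$.

\begin{lemma}\label{maximal}
Problem \eqref{P} has a greatest solution $u_\lambda$ below $W$, and $u_\lambda$ is non-decreasing in $\lambda$. If $v\in u_\lambda+X_n$ is a $\lambda$-solution in $\Omega_n$ and $u_\lambda\le v\le W+\epsilon$, then $v=u_\lambda$.
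\end{lemma}

\begin{proof}
By Lemmas \ref{subsol}, \ref{compact}, and \ref{subsuper}, the solutions below $W$ form a non-empty compact subset of $C(\overline\Omega)$. Let $u=u_\lambda$ maximize the integral over $\Omega$ in this set. Let $v$ be either as in the statement, or a solution below $W$ with parameter in $[\lambda_1,\lambda]$. All the claims follow once we show $v\le u$.

We first check, as in Kato's inequality, that $z:=u\vee v$ is a sub-solution in $\Omega$. Take $0\le\psi\in C_c^\infty(\Omega)$ and $\theta_\sigma:=1\wedge((v-u)_+/\sigma)$. Test the equation of $v$ with $\theta_\sigma\psi$ and that of $u$ with $(1-\theta_\sigma)\psi$. Add, and discard the term $\psi\,(A(\nabla v)-A(\nabla u))\cdot\nabla\theta_\sigma\ge0$. This gives
\[
\int_\Omega\big[\theta_\sigma A(\nabla v)+(1-\theta_\sigma)A(\nabla u)\big]\cdot\nabla\psi\dx\le\lambda\int_\Omega\big[\theta_\sigma f(x,v)+(1-\theta_\sigma)f(x,u)\big]\psi\dx,
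\]
and it suffices to let $\sigma\to0^+$.

Since $z\le W+\epsilon$, by \eqref{bar} we have $\lambda f(x,z)\le\rho$ on $\{z>W\}$. Testing with $(z-W)_+$, which has compact support, shows that $z\le W$. Lemma \ref{subsuper} now gives a solution between $z$ and $W$. By the choice of $u$, this solution equals $u$. So $v\le u$.
\end{proof}

From now on in this section we assume \Hf2--\Hf3. For $w\in X_n$ define
\begin{align*}
K_\lambda(w)&:=\int_\Omega\int_0^wf(x,u_\lambda+t_+)\dt\dx,\\
I_\lambda(w)&:=\int_\Omega\big[\Phi(|\nabla u_\lambda+\nabla w|)-\Phi(|\nabla u_\lambda|)\big]\dx-\lambda K_\lambda(w).
\end{align*}
These values do not depend on $n$. The equation of $u_\lambda$ gives
\begin{equation}\label{split}
I_\lambda(w)=I_\lambda(w_+)+\int_\Omega\Rem(\nabla u_\lambda,-\nabla w_-)\dx,\qquad I_\lambda(w_+)=J_\lambda(u_\lambda+w_+,u_\lambda).
\end{equation}

\begin{lemma}\label{PS}
The functional $K_\lambda$ is weakly sequentially continuous on $X_n$. The functional $I_\lambda$ is $C^1$ and weakly sequentially lower semi-continuous, and its bounded Palais-Smale sequences have convergent subsequences. If $w$ is a critical point, then $w\ge0$ and $u_\lambda+w$ is a $\lambda$-solution in $\Omega_n$.
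\end{lemma}

\begin{proof}
Let $w_j\rightharpoonup w$, and let $\{z_j\}$ be bounded in $X_n$. Since $u_\lambda$ is bounded and bounded away from zero on $\Omega_n$, Lemma \ref{equi}(ii) shows that the functions
\[
\big|f(x,u_\lambda+(w_j)_+)-f(x,u_\lambda+w_+)\big|\,|z_j|
\]
are equi-integrable. They tend to $0$ in measure, hence in $L^1$ by Vitali's theorem. The same argument applies to the primitives. So $K_\lambda$ is weakly sequentially continuous and $C^1$, with completely continuous derivative.

Take $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $\Omega_n$. Up to a constant, the first term of $I_\lambda(w)$ is $\int_\Omega\Phi(|\nabla(\zeta u_\lambda+w)|)\dx$. The facts recalled in Section 2, including ${\rm(S_+)}$, then give the claims about $I_\lambda$. Finally, if $w$ is critical, test its equation and that of $u_\lambda$ with $w_-$ to get $w_-=0$.
\end{proof}

\begin{lemma}\label{geometry}
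For all $n$ and all $\lambda\in[\lambda_1,\lambda_2]$:
\begin{itemize}
\item[(i)] $I_\lambda(w)>0$ if $w\in X_n\setminus\{0\}$ and $0\le w\le W+\epsilon-u_\lambda$;
\item[(ii)] for some $r>0$, $I_\lambda\ge0$ on $\{w\in X_n:\|w\|\le r\}$ and $\inf_{\|w\|=r}I_\lambda>0$;
\item[(iii)] $I_\lambda$ takes negative values on $X_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $u:=u_\lambda$.

(i) Apply Lemma \ref{subsuper} with $\underline z=u$ and $\overline z=W+\epsilon$. By Lemma \ref{maximal}, the only minimizer is $u$.

(ii) For $w\in X_n$ set $z:=(u+w_+-W)_+\in X_n$. By \eqref{lattice} and \eqref{split},
\begin{equation}\label{three}
I_\lambda(w)=\int_\Omega\Rem(\nabla u,-\nabla w_-)\dx+I_\lambda\big(w_+\wedge(W-u)\big)+J_\lambda(W+z,W).
\end{equation}
Put $Q:=\int_\Omega\Rem(\nabla W,\nabla z)\dx$ and $y:=(z-\epsilon/2)_+$. From \eqref{bar} we get
\begin{align*}
J_\lambda(W+z,W)&=Q+\int_\Omega\Big[\rho z-\lambda\int_0^zf(x,W+t)\dt\Big]\dx\\
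&\ge Q-\lambda\int_{\{z>\epsilon\}}\Upsilon_{\min W}(W+z)\dx.
\end{align*}
On $\{z>\epsilon\}$ one has $y>\epsilon/2$ and $W+z\le Cy$. Thus Lemma \ref{equi}(i) and \eqref{sob} give
\begin{equation}\label{Q1}
J_\lambda(W+z,W)\ge Q-C\E(y)^{1+\frac1N}\qquad\mbox{if $\E(y)$ is small.}
\end{equation}

We claim that $\E(y)\le CQ$. Let $\eta:=\epsilon/(4d_\Omega)$. On almost every line $\ell$ parallel to the first axis,
\[
z\le\frac\epsilon4+\int_{\ell\cap\{|\nabla z|>\eta\}}|\nabla z|\,{\rm d}x_1.
\]
Since $\nabla W$ is bounded on $\Omega_n$, integration over $\Omega$ and Lemma \ref{remainder} yield
\[
\frac\epsilon4|\{y>0\}|\le\int_\Omega\Big(z-\frac\epsilon4\Big)_+\dx\le d_\Omega\int_{\{|\nabla z|>\eta\}}|\nabla z|\dx\le CQ.
\]
The same lemma gives $\int_\Omega\Phi(|\nabla y|)\dx\le CQ+\Phi(\eta)|\{y>0\}|$. This proves the claim.

If $w\to0$ in $X_n$, then $z\to0$ and so $Q\to0$. By \eqref{Q1}, there is $r>0$ such that $J_\lambda(W+z,W)\ge Q/2$ whenever $\|w\|\le r$. For such $w$, the three terms in \eqref{three} are non-negative, and they all vanish only if $w=0$. Therefore $I_\lambda(w)>0$ for $0<\|w\|\le r$.

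Suppose that $\|w_j\|=r$ and $I_\lambda(w_j)\to0$. By weak lower semi-continuity, $w_j\rightharpoonup0$. Hence
\[
\int_\Omega\Rem(\nabla u,\nabla w_j)\dx=I_\lambda(w_j)+\lambda K_\lambda(w_j)-\int_\Omega A(\nabla u)\cdot\nabla w_j\dx\to0.
\]
Lemma \ref{remainder} gives $\limsup_j\int_\Omega\Phi(|\nabla w_j|)\dx\le\Phi(\eta)|\Omega|$ for every $\eta>0$. So $w_j\to0$, a contradiction.

(iii) Take $0\le\psi\in C_c^\infty(\Omega_1)$ equal to $1$ on a set $Z$ of positive measure on which \Hf3\ holds. For $t\ge1$ we have $I_\lambda(t\psi)\le C\Phi(t)-\lambda\int_ZF(x,t)\dx$. By Fatou's lemma, this is negative for large $t$.
\end{proof}

Lemma \ref{geometry} allows us to define the Mountain Pass levels
\begin{gather*}
c_n(\lambda):=\inf_{\gamma\in\Gamma_n(\lambda)}\max_{[0,1]}I_\lambda\circ\gamma,\\
\Gamma_n(\lambda):=\{\gamma\in C([0,1];X_n):\gamma(0)=0,\ I_\lambda(\gamma(1))<0\},
\end{gather*}
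and shows that $0<c_n(\lambda)\le c_1(\lambda)<+\infty$. Since $u_\lambda$ moves with $\lambda$, the functionals $I_\lambda$ need not be ordered. The next lemma replaces that property.

\begin{lemma}\label{monotone}
Let $\lambda_1\le\mu<\lambda\le\lambda_2$, and set $Tw:=(u_\mu+w_+-u_\lambda)_+$. Then
\begin{equation}\label{mono}
I_\lambda(Tw)+(\lambda-\mu)K_\lambda(Tw)\le I_\mu(w)\qquad\forall w\in X_n.
\end{equation}
In particular, $T$ maps $\Gamma_n(\mu)$ into $\Gamma_n(\lambda)$, and $c_n$ is non-increasing.
\end{lemma}

\begin{proof}
As $u_\mu\le u_\lambda$, the map $T:X_n\to X_n$ is well defined and continuous, with $T0=0$. Put $v:=u_\mu+w_+$, so that $u_\lambda+Tw=v\vee u_\lambda$. By \eqref{lattice}, the left-hand side of \eqref{mono} equals
\[
J_\mu(v\vee u_\lambda,u_\lambda)=J_\mu(v,v\wedge u_\lambda)=I_\mu(w_+)-I_\mu\big(w_+\wedge(u_\lambda-u_\mu)\big).
\]
Now \eqref{mono} follows from Lemma \ref{geometry}(i) and \eqref{split}. The last claims hold because $K_\lambda(Tw)\ge0$.
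\end{proof}

\begin{lemma}\label{approx}
Let $c_n$ be differentiable at $\lambda\in(\lambda_1,\lambda_2)$. Then there is $w\in X_n$, $w\ge0$, such that $v:=u_\lambda+w$ is a $\lambda$-solution in $\Omega_n$ and
\begin{gather}
\|(v-W)_+\|_\infty>\epsilon,\qquad K_\lambda(w)\le|c_n'(\lambda)|+3,\label{far}\\
E_{\lambda,k}(v)\le c_n(\lambda)+C_0|\{v>W+\epsilon\}|.\label{upper}
\end{gather}
Here $C_0:=\lambda_2k\sup\{f(x,s):x\in\Omega,\ \min W\le s\le k\}$.
\end{lemma}

\begin{proof}
Write $c:=c_n(\lambda)$ and $M:=|c_n'(\lambda)|+2$. The set
\[
S:=\{w\in X_n:w\ge0,\ I_\lambda(w)\le c+1,\ K_\lambda(w)\le M+1\}
\]
is closed and bounded. For small $h>0$, take $\tilde\gamma\in\Gamma_n(\lambda-h)$ along which $I_{\lambda-h}\le c_n(\lambda-h)+h\le c+Mh$. By \eqref{mono}, the path $\gamma_h:=T\circ\tilde\gamma\in\Gamma_n(\lambda)$ satisfies
\[
I_\lambda(\gamma_h(t))+hK_\lambda(\gamma_h(t))\le c+Mh\qquad\forall t\in[0,1].
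\]
Thus $I_\lambda\le c+Mh$ along $\gamma_h$, and $\gamma_h(t)\in S$ whenever $I_\lambda(\gamma_h(t))\ge c-h$.

We claim that there is a Palais-Smale sequence at level $c$ whose distance from $S$ tends to $0$. Otherwise there is $r\in(0,1)$ such that $\|I_\lambda'(w)\|\ge r$ whenever $|I_\lambda(w)-c|\le r$ and ${\rm dist}(w,S)\le2r$. Let $\sigma:=\min\{r^2/8,c/4\}$. The quantitative deformation lemma \cite[Lemma 2.3]{W} then gives a continuous map $\chi:X_n\to X_n$ such that $I_\lambda\circ\chi\le I_\lambda$, $\chi$ is the identity on $\{I_\lambda<c-2\sigma\}$, and $I_\lambda\circ\chi\le c-\sigma$ on $S\cap\{I_\lambda\le c+\sigma\}$. If $Mh\le\sigma$, then $\chi\circ\gamma_h\in\Gamma_n(\lambda)$ and $I_\lambda\le c-h$ along it. This contradicts the definition of $c$.

By Lemma \ref{PS}, there is a critical point $w\in S$ with $I_\lambda(w)=c>0$. Since $w\ne0$, Lemma \ref{maximal} excludes $v\le W+\epsilon$. This proves \eqref{far}.

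Finally, set $V:=W+\epsilon\le k$ and $z:=((v\wedge k)-V)_+\in X_n$. By \eqref{lattice},
\[
c=E_{\lambda,k}(v)+J_\lambda(V+z,V)+I_\lambda\big(w\wedge(V-u_\lambda)\big).
\]
The last term is non-negative by Lemma \ref{geometry}(i). By convexity and $\rho\ge0$,
\[
J_\lambda(V+z,V)\ge\int_\Omega\Big[\rho z-\lambda\int_V^{V+z}f(x,s)\ds\Big]\dx\ge-C_0|\{v>V\}|.
\]
Hence \eqref{upper} holds.
\end{proof}

The functions $v$ of Lemma \ref{approx} satisfy $(v-k)_+\in X_n$ and $\underline u\le v\le u_{\lambda_2}+w$. So, as in the proof of Lemma \ref{subsuper}, any sequence of them with $n\to\infty$ fulfills \eqref{bc}.

\begin{thm}\label{second}
Suppose \Ha\ and \Hf1--\Hf3.
\begin{itemize}
\item[(i)] For almost every $\lambda\in(0,\lambda^*)$, problem \eqref{P} has two distinct solutions $u_\lambda\le v_\lambda$.
\item[(ii)] If \Hf4\ also holds, the same is true for every $\lambda\in(0,\lambda^*)$. Moreover, if $\Lambda<+\infty$, there is a solution for $\lambda=\Lambda$.
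\end{itemize}
Under \Hf5, one has $\lambda^*=\Lambda$ in both statements.
\end{thm}

\begin{proof}
Since $\lambda_1<\lambda_2$ are arbitrary in $(0,\lambda^*)$, it suffices to prove multiplicity for $\lambda\in(\lambda_1,\lambda_2)$.

(i) Each $c_n$ is positive and non-increasing, so $\int_{\lambda_1}^{\lambda_2}|c_n'|\,{\rm d}\lambda\le c_1(\lambda_1)$. By Fatou's lemma, for almost every $\lambda$ all the $c_n$ are differentiable at $\lambda$ and $\liminf_n|c_n'(\lambda)|<+\infty$. Fix such a $\lambda$, and pass to a subsequence along which $c_n'(\lambda)$ is bounded. Let $v_n=u_\lambda+w_n$ come from Lemma \ref{approx}. Since $u_\lambda\le k$, \eqref{far}--\eqref{upper} give
\[
\int_\Omega\Phi(|\nabla(v_n-k)_+|)\dx\le E_{\lambda,k}(v_n)+\lambda K_\lambda(w_n)\le C.
\]
By Lemma \ref{degiorgi}(ii), $\{v_n\}$ is bounded in $L^\infty(\Omega)$. By Lemma \ref{compact}, a subsequence converges uniformly to a solution $v_\lambda\ge u_\lambda$. From \eqref{far} we get $\max(v_\lambda-W)\ge\epsilon$, whereas $u_\lambda\le W$. So $v_\lambda\ne u_\lambda$.

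(ii) Choose $\mu_n\in(\lambda,\lambda_2)$ such that $\mu_n\to\lambda$ and $c_n$ is differentiable at $\mu_n$. Lemma \ref{approx} gives $\mu_n$-solutions $v_n\ge u_{\mu_n}\ge u_\lambda$ in $\Omega_n$, with $E_{\mu_n,k}(v_n)\le c_1(\lambda_1)+C_0|\Omega|$. They are uniformly bounded by Lemma \ref{apriori}, and we conclude as in (i).

Now let $\Lambda<+\infty$. Take $\mu_n\in(\lambda_1,\Lambda)$ with $\mu_n\to\Lambda$, and solutions $\overline z_n\ge\underline u$ with parameters $\mu_n$. Let $v_n$ be the minimizer in $\underline u+X_n$ given by Lemma \ref{subsuper} for $\lambda=\mu_n$, $\underline z=\underline u$, and $\overline z=\overline z_n$. Since $v_n\wedge k$ is a competitor,
\begin{equation}\label{extremal}
E_{\mu_n,k}(v_n)=J_{\mu_n}(v_n,v_n\wedge k)\le0.
\end{equation}
Lemmas \ref{apriori} and \ref{compact} then provide a solution for $\lambda=\Lambda$. The last statement comes from Theorem \ref{first}.
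\end{proof}

\begin{rmk}\label{contains}
The hypotheses of \cite[Theorem 4.8]{CGL} imply \Ha, \Hf1, \Hf2, and \Hf4, with $m=s_\Phi$ and constant $\omega$. They also imply \Hf3, provided $f$ does not vanish identically for $s\ge R$, where $R$ is the constant in their Ambrosetti-Rabinowitz condition. This proviso is tacitly used in \cite[Lemma 4.6]{CGL}, and it is necessary: for $f(s)=(s^{-\gamma}-1)_+$ the solution is unique by comparison. Under those hypotheses our solutions have finite energy by Theorem \ref{notions}, so they belong to $C^{1,\tau}_0(\overline\Omega)$ by \cite[Theorem 3.4]{CGL}. Thus Theorem \ref{second}(ii) recovers that result in full.
\end{rmk}

\section{The critical case}

In this section $1<p<N$, $p^*:=\frac{Np}{N-p}$, and
\begin{equation}\label{crit}
\Phi(t)=\frac{t^p}p+\kappa\frac{t^q}q,\qquad f(x,s)=g(x,s)+s^{p^*-1}.
\end{equation}
We assume that either $\kappa=0$, or $\kappa>0$ and $1<q<p-1+p/N$. We also assume that $g\ge0$, that $g(x,s)=o(s^{p^*-1})$ as $s\to+\infty$ uniformly in $x$, and that $f$ satisfies \Hf1. Then $\Wz=W^{1,p}_0$, and $\Phi_N(t)$ is comparable with $t^{p^*}$ for $t\ge1$, so \eqref{growth} holds.

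We keep $W,\epsilon,k,\underline u,u_\lambda$ from Section 4; their construction used only \Ha\ and \Hf1. Note that $I_\lambda(w)$ makes sense for bounded $w\in X_n$. Let $\mathcal S$ be the best constant in $\mathcal S\|z\|_{p^*}^p\le\|\nabla z\|_p^p$, and set
\[
P_\lambda:=\mathcal S^{N/p}\lambda^{-(N-p)/p}.
\]

\begin{lemma}\label{level}
For each $\lambda\in[\lambda_1,\lambda_2]$ there are $T>0$ and a bounded $\psi\in X_1$, $\psi\ge0$, such that $I_\lambda(T\psi)<0$ and $\max_{0\le t\le T}I_\lambda(t\psi)<P_\lambda/N$.
\end{lemma}

\begin{proof}
We may assume $0\in\Omega_1$. Let $U(x)=C(1+|x|^{\frac p{p-1}})^{-\frac{N-p}p}$ be the Sobolev extremal \cite{Tal}, normalized by $\|\nabla U\|_p^p=\|U\|_{p^*}^{p^*}=\mathcal S^{N/p}$. For small $\sigma>0$ put
\[
\alpha:=\sigma^{\frac{N-p}p},\qquad U_\sigma(x):=\alpha^{-1}U(x/\sigma),\qquad r:=\alpha^{\frac1{N-1}},\qquad\psi:=(U_\sigma-b_\sigma)_+,
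\]
where $b_\sigma$ is the value of $U_\sigma$ on $\partial B_r(0)$. As $\sigma\to0^+$,
\[
\sigma\le r,\qquad r^N=o(\alpha),\qquad b_\sigma\le C(\alpha r^{p-N})^{\frac1{p-1}}=Cr.
\]
Since $U^{p^*-1}\in L^1(\R^N)$, scaling gives
\begin{equation}\label{b1}
\int_{B_r}U_\sigma^{p^*-1}\dx\ge C^{-1}\alpha,\qquad\int_{\R^N\setminus B_r}U_\sigma^{p^*}\dx\le b_\sigma\int_{\R^N}U_\sigma^{p^*-1}\dx=o(\alpha).
\end{equation}
Because $p<N$, we can choose $\beta$ with $\frac{N(p-1)}{N-1}<\beta<p-1+\frac pN$, and with $\beta\ge q$ if $\kappa>0$. The lower bound makes $|\nabla U|^\beta$ integrable. The upper bound gives
\begin{equation}\label{b2}
\int_{\R^N}|\nabla U_\sigma|^\beta\dx=C\sigma^{N(1-\beta/p)}=o(\alpha).
\end{equation}

The function $h(t):=\mathcal S^{N/p}(t^p/p-\lambda t^{p^*}/p^*)$ has maximum $P_\lambda/N$ on $[0,+\infty)$, attained at a single point $t_0>0$. Fix $T>t_0$ with $h(T)<0$, and let $t\in[0,T]$. Near the origin, $\nabla u_\lambda$ is bounded and $u_\lambda\ge2b$ for some $b>0$. As $\beta>p-1$, in $B_r$ we have
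\[
\Phi(|\nabla u_\lambda+t\nabla\psi|)\le\frac{t^p}p|\nabla U_\sigma|^p+C\big(1+|\nabla U_\sigma|^\beta\big).
\]
For small $\sigma$ we also have $Tb_\sigma\le b$. So, by convexity, in $B_r$
\[
(u_\lambda+t\psi)^{p^*}\ge(tU_\sigma+b)^{p^*}\ge t^{p^*}U_\sigma^{p^*}+p^*b\,t^{p^*-1}U_\sigma^{p^*-1}.
\]
Since $g\ge0$, one has $K_\lambda(t\psi)\ge\frac1{p^*}\int_{B_r}(u_\lambda+t\psi)^{p^*}\dx-Cr^N$. Combining these estimates with \eqref{b1}--\eqref{b2}, we obtain
\[
I_\lambda(t\psi)\le h(t)-C^{-1}\alpha\,t^{p^*-1}+o(\alpha)\qquad\mbox{uniformly in }t\in[0,T].
\]
Considering $t\le t_0/2$ and $t\ge t_0/2$ separately, both claims follow for small $\sigma$.
\end{proof}

Given $p<\nu<\nu'<p^*$, we truncate $f$ by setting
\[
f_j(x,s):=f(x,s)\ \mbox{ if }s\le j,\qquad f_j(x,s):=f(x,j)(s/j)^{\nu'-1}\ \mbox{ if }s>j.
\]
Each $f_j$ satisfies \Hf1--\Hf3. For every $\eta>0$ and all large $j$,
\begin{equation}\label{fj1}
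f_j(x,s)\le(1+\eta)s^{p^*-1}+C_\eta\qquad\forall s\ge1.
\end{equation}
Since $f(x,s)/s^{p^*-1}\to1$ uniformly, we have $\nu'\int_k^sf(x,t)\dt\le sf(x,s)+C$ for $s\ge k$. Direct integration shows that $f_j$, $j>k$, satisfies the same inequality with the same constant. Hence, for large $j$,
\begin{equation}\label{fj2}
\nu\int_k^sf_j(x,t)\dt\le(s-k)f_j(x,s)+C\qquad\forall s\ge k.
\end{equation}
The constants in \eqref{fj1}--\eqref{fj2} do not depend on $j$, and both inequalities also hold for $f$.

\begin{lemma}\label{limit}
Let $\mu_j\to\lambda>0$, and let $v_j\ge\underline u$ be $\mu_j$-solutions in $\Omega_j$ satisfying \eqref{bc}, with reaction $f_j$ for all $j$, or $f$ for all $j$. Let $E_j$ be the corresponding energy $E_{\mu_j,k}(v_j)$, and put $y_j:=(v_j-k)_+$, $Q_j:=\int_\Omega\phi(|\nabla y_j|)|\nabla y_j|\dx$. Then, for large $j$,
\begin{equation}\label{QE}
\Big(\frac1p-\frac1\nu\Big)Q_j\le E_j+C|\{v_j>k\}|.
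\end{equation}
If $\sup_jE_j<+\infty$, a subsequence of $\{v_j\}$ converges almost everywhere to a solution of \eqref{P}.
\end{lemma}

\begin{proof}
Test with $y_j$, and use \eqref{fj2} and $p\Phi(t)\ge t\phi(t)$. This gives \eqref{QE}.

If $\sup_jE_j<+\infty$, then $\{v_j\}$ is bounded in $L^{p^*}(\Omega)$. Testing with $(v_j-l)_+$ and using \eqref{fj1}, we see that these functions are eventually bounded in $W^{1,p}_0(\Omega)$ for each $l>0$. Since $v_j\ge\underline u$, a subsequence converges weakly in $W^{1,p}_{\rm loc}(\Omega)$ and almost everywhere to some $v\ge\underline u$. Moreover $(v-l)_+\in W^{1,p}_0(\Omega)$ for all $l>0$.

The right-hand sides are bounded in $L^{p^*/(p^*-1)}_{\rm loc}(\Omega)$ and converge almost everywhere. So they converge to $\lambda f(\cdot,v)$ in $L^1_{\rm loc}(\Omega)$. We now use the theorem of Boccardo and Murat \cite[Theorem 2.1]{BM}: if solutions of a fixed Leray-Lions equation converge weakly in $W^{1,p}$ and their right-hand sides are bounded in $L^1$, then their gradients converge in $L^s$ for all $s<p$. It follows that $v$ is a $\lambda$-solution in $\Omega$. By Lemma \ref{degiorgi}(i), $v$ is bounded. Lemma \ref{compact}, applied to the constant sequence, shows that $v$ solves \eqref{P}.
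\end{proof}

\begin{thm}\label{critical}
Under the assumptions of this section, $\Lambda<+\infty$. Problem \eqref{P} has two distinct solutions $u_\lambda\le v_\lambda$ for every $\lambda\in(0,\lambda^*)$, and a solution for $\lambda=\Lambda$. If \Hf5\ holds, then $\lambda^*=\Lambda$.
\end{thm}

\begin{proof}
The first and last claims follow from Theorem \ref{first}, since $\inf f/\phi>0$. The functions in \eqref{extremal} were built using only \Ha\ and \Hf1. Applying Lemma \ref{limit} to them gives a solution for $\lambda=\Lambda$.

Fix $\lambda\in(\lambda_1,\lambda_2)$. Let $T,\psi$ come from Lemma \ref{level}, and set $c:=\max_{0\le t\le T}I_\lambda(t\psi)$. Since $c<(\frac1p-\frac1{p^*})P_\lambda$, we can choose $p<\nu<\nu'<p^*$ so that
\begin{equation}\label{gap}
c<\Big(\frac1p-\frac1\nu\Big)P_\lambda.
\end{equation}
For $j>k+T\|\psi\|_\infty$, replacing $f$ with $f_j$ does not affect the barrier $W$, the solutions $u_\mu$, the constant $C_0$, or the values $I_\lambda(t\psi)$, $t\in[0,T]$. So the Mountain Pass level for $f_j$ in $X_j$ is at most $c$ at $\lambda$. By Lemma \ref{monotone}, it is at most $c$ on $[\lambda,\lambda_2]$. Choose points of differentiability $\mu_j\in(\lambda,\lambda_2)$ of these levels, with $\mu_j\to\lambda$. Lemma \ref{approx} gives $\mu_j$-solutions $v_j\ge u_\lambda$ in $\Omega_j$, with reaction $f_j$, such that $\|(v_j-W)_+\|_\infty>\epsilon$. By \eqref{upper} and \eqref{QE},
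\begin{equation}\label{Qc}
\Big(\frac1p-\frac1\nu\Big)Q_j\le c+C|\{v_j>W+\epsilon\}|.
\end{equation}
By \eqref{upper} and Lemma \ref{limit}, along a subsequence $v_j$ converges almost everywhere to a solution $v_\lambda\ge u_\lambda$, and $Q_j\to Q$.

Suppose that $v_\lambda=u_\lambda$. Then $|\{v_j>W+\epsilon\}|\to0$ and $y_j\to0$ in $L^1(\Omega)$. By \eqref{gap}--\eqref{Qc}, $Q<P_\lambda$. On the other hand, \eqref{fj1} and Sobolev's inequality give, for every $\eta>0$ and large $j$,
\[
Q_j=\mu_j\int_\Omega f_j(x,v_j)y_j\dx\le\mu_j(1+\eta)^2\Big(\frac{Q_j}{\mathcal S}\Big)^{p^*/p}+C_\eta\int_\Omega y_j\dx.
\]
Thus $Q\le\lambda(Q/\mathcal S)^{p^*/p}$, which means that $Q=0$ or $Q\ge P_\lambda$. Hence $Q=0$, and so $\E(y_j)\to0$.

By \eqref{fj1}, the reactions $f_j$ satisfy \eqref{growth} with a common $L$. Lemma \ref{degiorgi}(i) then gives $v_j\le2k$ for large $j$, so that $f_j(x,v_j)=f(x,v_j)$. By Lemma \ref{compact}, a subsequence converges uniformly, necessarily to $u_\lambda\le W$. This contradicts $\|(v_j-W)_+\|_\infty>\epsilon$. Therefore $v_\lambda\ne u_\lambda$.
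\end{proof}

\appendix

\section{Examples}

In all the examples below, \Hf1\ and \Hf5\ hold by Remark \ref{comments}, and $\lambda^*=\Lambda<+\infty$ by Theorem \ref{first}. The exponent $\gamma>0$ is arbitrary.

\begin{ex}\label{ex1}
Let $p>1$ and $r>p$, with $r\le p^*$ if $p<N$. By Theorems \ref{second} and \ref{critical}, the Dirichlet problem for
\[
-\Delta_pu=\lambda(u^{-\gamma}+u^{r-1})
\]
has at least two solutions for $\lambda<\Lambda$, at least one for $\lambda=\Lambda$, and none for $\lambda>\Lambda$. The same holds with $e^{1/u}$ in place of $u^{-\gamma}$. Multiplying $u$ by a constant turns the displayed equation into $-\Delta_pu=\mu u^{-\gamma}+u^{r-1}$, with $\mu=\lambda^{\frac{r-1+\gamma}{r-p}}$. This is the form studied in \cite{GST,BG}.

No such scaling is available for $-\Delta_pu-\kappa\Delta_qu=\mu u^{-\gamma}+u^{p^*-1}$, with $p,q,\kappa$ as in Section 5. However, suppose that $\overline u$ is a solution for some $\mu'>\mu$. Then, for small $\epsilon$, the function $\overline u+\epsilon$ is a barrier for $f(s)=\mu s^{-\gamma}+s^{p^*-1}$ and some $\lambda>1$. So Theorem \ref{critical} gives two solutions for every $\mu$ below the extremal value.
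\end{ex}

\begin{ex}
Consider the equation
\[
-{\rm div}\big(\log(1+|\nabla u|)|\nabla u|^{p-2}\nabla u\big)=\lambda(u^{-\gamma}+u^r),\qquad1<p<N,\quad p-1<r\le p^*-1.
\]
Here $\Phi_N(t)$ is comparable with $t^{p^*}(\log t)^{\frac N{N-p}}$ at infinity, so \Hf2\ holds. Also \Hf3\ holds, and so does \Hf4, with any $m\in(p,r+1)$ and a small constant $\omega$. Thus there are two solutions for every $\lambda<\Lambda$ and one for $\lambda=\Lambda$. In \cite{CGL} this equation is treated for small $\lambda$, with $\gamma<1$, $r>p$, and $p<N-1$.
\end{ex}

\begin{ex}
Take $\Phi(t)=t^p/p$. The reaction $f(s)=s^{-\gamma}+s^{p-1}\log(1+s)$ violates the Ambrosetti-Rabinowitz condition. It satisfies \Hf2--\Hf4\ with $m=p$ and $\omega(t)=1/(2\log(1+t))$, because $tf(t)-pF(t)\sim t^p/p$. So there are two solutions for every $\lambda<\Lambda$.

The reaction $f(s)=s^{-\gamma}+s^{r-1}(2+\sin s)$, with $r\in(p,2p)$ sub-critical, does not satisfy \Hf4, since $\liminf_{t\to+\infty}tf(t)/F(t)=r/2<p$. Theorem \ref{second}(i) still gives two solutions for almost every $\lambda<\Lambda$.
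\end{ex}

\end{document}
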